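\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\SLt{\widetilde{SL(2,\RR)}}
\def\tM{\widetilde M}
\def\w{\wedge}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Lorentz geometries in dimension 3]{Lorentz geometries in dimension $3$: a short proof of classification and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords:} locally homogeneous Lorentz manifolds, $(G,X)$-structures, geodesic completeness.
{\it Math. classification:} 53B30, 53C22, 53C50.}

\begin{abstract}
We give a short proof of the theorem of Dumitrescu and Zeghib on compact locally homogeneous Lorentz $3$-manifolds with non-compact isotropy: classification of the models, completeness, Bieberbach rigidity and geodesic completeness. Like the original proof, it takes as known the classical theorems on constant curvature. In non-constant curvature, the Ricci tensor provides four global $1$-forms whose structure equations have constant coefficients. Stokes' formula leaves three systems, which we integrate directly. No classification of Killing algebras, of Killing fields or of Riemannian flows is used.

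\medskip
\noindent{\sc R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de classification et de compl\'etude de Dumitrescu et Zeghib. Hors du cas classique de la courbure constante, la formule de Stokes ne laisse subsister que trois syst\`emes d'\'equations de structure, que nous int\'egrons directement.
\end{abstract}

\maketitle

\section{Introduction, Examples}

Consider a Lie group $G$ acting faithfully on a simply connected homogeneous space $G/I$ of dimension $3$, and preserving a metric $g$ of signature $(+,+,-)$. The pair $(G,G/I)$ is a {\it Lorentz geometry}. It is {\it non-Riemannian} if the linear isotropy group is unbounded. It is {\it maximal} if the action does not extend to a faithful action of a group of larger dimension preserving some Lorentz metric. The geometry defined by a homogeneous metric is that of the identity component $\Isom_0$ of its isometry group, taken up to conjugation by diffeomorphisms.

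A manifold $M$ is {\it locally modelled} on $(G,G/I)$ if it has an atlas with values in $G/I$ and transition maps in $G$. It then inherits the metric $g$, a {\it developing map} $\tM\to G/I$ and a {\it holonomy group} $\Gamma\subset G$. The structure is {\it complete} when the developing map is a diffeomorphism. We speak of {\it Bieberbach rigidity} when, moreover, a subgroup of finite index of $\Gamma$ lies in a connected group $L$ of isometries acting simply transitively on $G/I$.

Here are the four basic examples. Each comes from a left-invariant metric on a group with cocompact lattices, so each has compact realizations.

\medskip
{\it Minkowski geometry.} The model is the flat space $\RR^3$, with $G=O(2,1)\ltimes\RR^3$. We call a basis $(e_1,e_2,e_3)$ {\it null} if $g(e_1,e_3)=g(e_2,e_2)=1$ and the other products vanish. In a suitable null basis, a non-compact one-parameter subgroup of $O(2,1)$ is generated by one of
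$$N_s:(e_1,e_2,e_3)\mapsto(e_1,0,-e_3),\qquad N_u:(e_1,e_2,e_3)\mapsto(0,e_1,-e_2).$$
Throughout, $(N,X)$ stands for $(N_s,e_2)$ in the {\it semi-simple} case and for $(N_u,e_1)$ in the {\it unipotent} case, and $\theta=g(X,\cdot)$. The vector $X$ determines $N$ up to sign, and its stabilizer in $SO_0(2,1)$ is $e^{\RR N}$.

Since $\theta\circ N=0$, the isometries $p\mapsto e^{\theta(v)N}p+v$, for $v\in\RR^3$, form a simply transitive group. It is the Heisenberg group $Heis$ for $N_u$, and the group $SOL$ for $N_s$. Both groups therefore carry flat left-invariant metrics.

\medskip
{\it Anti de Sitter geometry.} The model is $\SLt$ with the bi-invariant metric $q$ given by the Killing form. Its curvature is constant and negative, and $\Isom_0$ is generated by the left and right translations.

\medskip
{\it Lorentz-Heisenberg geometry.} It is defined by the positive multiples of the metric
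\begin{equation}\label{gheis}
2\,dx\,dy+(dz-x\,dy)^2
\end{equation}
on $\RR^3$. The isometries $(x,y,z)\mapsto(x+x_0,\,y+y_0,\,z+x_0y+z_0)$ form a simply transitive copy $H$ of $Heis$, with spacelike centre. Together with the flow $(e^tx,e^{-t}y,z)$, they generate a group $G_{Heis}=\RR\ltimes H$ of dimension $4$.

\medskip
{\it Lorentz-SOL geometry.} It is defined by the metric
\begin{equation}\label{gsol}
2e^{-u}\,du\,dy+e^{2u}dx^2
\end{equation}
on $\RR^3$. The group $V$ of translations in $(x,y)$ and the flow $(u+t,e^{-t}x,e^ty)$ generate a simply transitive copy of $SOL$. The null frame $(e_1,e_2,e_3)=(e^u\partial_y,e^{-u}\partial_x,\partial_u)$ is left-invariant, with $[e_3,e_1]=e_1$ and $[e_3,e_2]=-e_2$. There is another isometric flow,
$$(u,x,y)\mapsto\big(u,\ x+se^{-3u},\ y+3sx+\tfrac32s^2e^{-3u}\big),$$
generated by $W=e^{-3u}\partial_x+3x\partial_y$. As $[\partial_x,W]=3\partial_y$, this flow and $V$ generate a copy $H$ of $Heis$. We obtain a group $G_{SOL}=\RR\ltimes H$ of dimension $4$, in which $t\in\RR$ multiplies $\partial_x,\partial_y,W$ by $e^{-t},e^t,e^{2t}$ respectively.

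\section{Statement of results}

Our purpose is to give a new proof of the following result \cite[Th\'eor\`eme 2.1]{DZ}.

\begin{theorem}[Dumitrescu--Zeghib]\label{main}
Let $M$ be a compact connected Lorentz $3$-manifold, locally modelled on a non-Riemannian Lorentz geometry $(G,G/I)$.

\smallskip
\noindent Classification:

(i) $G/I$ is isometric to $\RR^3$, $\SLt$, $Heis$ or $SOL$ with a left-invariant metric. The non-Riemannian geometries defined by left-invariant metrics on these groups are:
\begin{itemize}
\item on $\RR^3$, Minkowski geometry;
\item on $\SLt$, anti de Sitter geometry and two non-maximal geometries, given by metrics of non-constant curvature which are also invariant under a unipotent, respectively semi-simple, one-parameter group of right translations;
\item on $Heis$, the Minkowski and Lorentz-Heisenberg geometries;
\item on $SOL$, the Minkowski and Lorentz-SOL geometries.
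\end{itemize}

(ii) If $(G,G/I)$ is maximal, it is the Minkowski, anti de Sitter, Lorentz-Heisenberg or Lorentz-SOL geometry.

\smallskip
\noindent Completeness:

(iii) The $(G,G/I)$-structure of $M$ is complete.

(iv) Bieberbach rigidity holds unless the corresponding maximal geometry is anti de Sitter, with $L\subset G$ if $G$ has finitely many components. For Lorentz-Heisenberg and Lorentz-SOL, a subgroup of finite index of $\Gamma$ is a cocompact lattice of $Heis$, respectively of $SOL$.

(v) $M$ is geodesically complete if and only if its model is not Lorentz-SOL.
\end{theorem}

The inclusion $L\subset G$ does need a condition on components: a flat torus bundle with hyperbolic monodromy is modelled on a group $\ZZ\ltimes\RR^3$.

The proof in \cite{DZ} constructs totally geodesic lightlike foliations and uses them to list the Killing algebras of dimension $4$. It then studies the holonomy by means of Zeghib's classification of Killing fields \cite{Ze}, Carri\`ere's classification of Riemannian flows \cite{Ca1} and Molino's theory \cite{Mol}. Allout, Belkacem and Zeghib \cite{ABZ} later found that a family of plane waves had been discarded incorrectly, and closed the gap by determining the homogeneous plane waves with compact models. On the geodesic completeness of left-invariant metrics, see \cite{GL,BM}.

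We use none of these results. Apart from textbook material, we rely on three theorems about {\it constant} curvature, which are also taken as known in \cite{DZ}.

\begin{itemize}
\item[(C1)] A compact Lorentz manifold of constant curvature is geodesically complete (Carri\`ere \cite{Ca2}, Klingler \cite{Kl}).
\item[(C2)] A group of isometries acting properly discontinuously on de Sitter $3$-space is finite (Calabi--Markus \cite{CM}).
\item[(C3)] If a group $\Gamma$ of affine maps acts properly discontinuously and cocompactly on $\RR^3$, then a subgroup of finite index lies in a connected simply transitive group contained in the Zariski closure of $\Gamma$ (Fried--Goldman \cite{FG}).
\end{itemize}

Everything else follows from the next statement, proved in Sections \ref{local} to \ref{semisimple}.

\begin{proposition}\label{key}
Let $M$ be as in Theorem \ref{main}, with non-constant curvature. Then the Killing fields of $\tM$ are complete, $\Isom_0(\tM)$ has dimension $4$, and one of the following holds.

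(a) $\tM$ is $\SLt$ with a geodesically complete left-invariant metric, whose isometries all preserve $q$. The group $\Isom_0$ is generated by the left translations and a unipotent or semi-simple one-parameter group of right translations.

(b) $\tM$ is the Lorentz-SOL space, which is geodesically incomplete, and $\Isom_0=G_{SOL}$. A subgroup of finite index of $\pi_1(M)$ is conjugate in $G_{SOL}$ to a cocompact lattice of $SOL$.

(c) $\tM$ is the Lorentz-Heisenberg space, which is geodesically complete, and $\Isom_0=G_{Heis}$. A subgroup of finite index of $\pi_1(M)$ is a cocompact lattice of $Heis$.
\end{proposition}

Let us deduce the theorem at once. For the non-maximal flat geometries we need a lemma.

\begin{lemma}\label{flat}
A connected transitive group of isometries of Minkowski $3$-space, of dimension at least $4$, contains all the translations.
\end{lemma}

\begin{proof}
In its Lie algebra, let $E$ be the space of translations, and let $\mathcal A\subset so(2,1)$ be the algebra of linear parts. Then $E$ is $\mathcal A$-invariant and $\dim E+\dim\mathcal A\geq4$. If $E\neq\RR^3$, this forces $\mathcal A=\RR N_s\oplus\RR N_u$ and $E=e_1^\perp$ in some null basis. The Lie algebra then contains elements $(N_s,ae_3)$ and $(N_u,a'e_3)$. Their bracket is $(N_u,ae_2-a'e_3)$, so $2a'e_3\in E$ and $a'=0$. The plane $ae_3+e_1^\perp$ is thus invariant, contrary to transitivity.
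\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the curvature is constant, (C1) and (C2) show that $\tM$ is Minkowski space or, up to scale, anti de Sitter space. With Proposition \ref{key}, this gives (v).

In all cases the Killing fields of $\tM$ are complete. Pull back the Lie algebra of $G$ by the developing map. We obtain an action on $\tM$ of the universal cover of the identity component $G_0$, for which the developing map is equivariant. The orbits are open, so the action is transitive. Hence the developing map is a covering, and so a diffeomorphism. This proves (iii) and the first sentence of (i).

If the geometry is maximal, then $G_0=\Isom_0$, and case (a) is excluded because $G$ would preserve $q$. This is (ii).

Rigidity is given by (C3), (b) and (c). If $G$ has finitely many components, so has $I$, and therefore $\dim G\geq4$. In cases (b) and (c) we get $G_0=\Isom_0\supset L$. In the flat case, $G_0=G_1\ltimes\RR^3$ by Lemma \ref{flat}. Like every connected Lie subgroup of $O(2,1)$, the group $G_1$ is the identity component of an algebraic group. So (C3), applied to $\Gamma\cap G_0$, gives $L\subset G_0$. This is (iv).

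It remains to check the list in (i). Let $L$ be one of the four groups, with a left-invariant metric defining a non-Riemannian geometry. What precedes applies to a compact quotient of $L$. If $L=\RR^3$, the metric is flat. If $L=\SLt$, cases (b) and (c) are excluded since their groups are solvable, and so is the flat case, since a connected semi-simple group of affine maps fixes a point.

Let $L$ be $Heis$ or $SOL$. It cannot act transitively on anti de Sitter space. Indeed, its Lie algebra would embed in $sl(2,\RR)\oplus sl(2,\RR)$. Being unimodular, it is not the product of a line and a Borel subalgebra, so both of its projections would be Borel subalgebras. After conjugation they coincide, and the orbit of the identity has dimension at most $2$. Finally, lattices of $SOL$ are not virtually nilpotent, so (b) does not occur on $Heis$, nor (c) on $SOL$.

The geometries in the list all exist, by Section 1 and Remarks \ref{converse} and \ref{two}.
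\end{proof}

\begin{remark}
The four geometries of (ii) are indeed maximal. The first two have groups of dimension $6$. If $G_{Heis}$ or $G_{SOL}$ were not maximal, it would act transitively on Minkowski space by (i), and would contain the translations by Lemma \ref{flat}. But its nilradical is $Heis$.
\end{remark}

\subsubsection*{Origin of the arguments}
Several ideas come from \cite{DZ}: the use of the Ricci tensor, the divergence-free field $X$ whose covariant derivative commutes with the isotropy, and the appeal to (C1) in case (a). Lemmas \ref{triangular} and \ref{malcev} also isolate arguments used there for Lorentz-SOL.

The simplification has two main sources. The first is formula \eqref{stokes}, which eliminates all non-flat plane waves other than Lorentz-SOL before anything is known about completeness or holonomy. Exhibiting a primitive of the volume form is the method of Kobayashi--Ono \cite{KO} and Benoist--Labourie \cite{BL}, extended to non-reductive spaces by Morita \cite{Mor}. In \cite{DZ} it serves only to exclude a product geometry. The second is Proposition \ref{complete}, which replaces the theory of Killing and Riemannian flows. It is a one-dimensional form of Carri\`ere's discompactness argument \cite{Ca2}, concluded by the familiar device of a vector field with constant non-zero divergence.

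\subsubsection*{Organization of the article}
Section \ref{local} establishes the structure equations and reduces them to three systems. Sections \ref{sl2}, \ref{unipotent} and \ref{semisimple} integrate these systems, and give cases (a), (b) and (c) of Proposition \ref{key} respectively.

\section{Local Lorentz structure}\label{local}

From now on, $M$ is as in Proposition \ref{key}. We may replace it by a finite cover. We write $\Gamma$ for $\pi_1(M)$ acting on $\tM$, and $\nabla$ for the Levi-Civita connection.

\begin{lemma}\label{X}
After passing to a finite cover, $M$ has a global null frame $(e_1,e_2,e_3)$ such that, for $(N,X)=(N_s,e_2)$ or $(N_u,e_1)$,
\begin{equation}\label{ric}
\Ric=\lambda g+\mu\,\theta^2,\qquad \nabla X=bN+c\,\theta\otimes X .
\end{equation}
Here $\lambda,\mu,b,c$ are constants, $\mu\neq0$, and $c=0$ in the semi-simple case.
\end{lemma}

\begin{proof}
The Zariski closure of the linear isotropy group is non-compact and has finitely many components. So its Lie algebra contains $N=N_s$ or $N_u$, for some null basis at the base point. An endomorphism commuting with a subgroup of finite index of $I$ commutes with $N$. Since $N$ has a cyclic vector, it is a polynomial in $N$. As $N^2=g(X,X)\Id-\theta\otimes X$, it has the form
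\begin{equation}\label{commutant}
a\Id+bN+c\,\theta\otimes X,
\end{equation}
and it is symmetric only if $b=0$. This gives the form of $\Ric$ at the base point. We have $\mu\neq0$, because an Einstein $3$-manifold has constant curvature.

By homogeneity, the equation $\Ric-\lambda g=\mu\theta^2$ defines $X$ up to sign everywhere. So $X$ is a vector field on $G/I$, invariant under a subgroup of index at most $2$ of $G$, and $\nabla X$ has the form \eqref{commutant}.

On a finite cover of $M$, the field $X$ is well defined and extends to a null frame. It suffices to trivialize the two null line bundles of $X^\perp$ in the semi-simple case, and the line bundle $X^\perp/\RR X$ in the unipotent case. Since $X$ determines $\pm N$, the coefficients $a,b,c$ of $\nabla X$ in this frame are constant. The divergence $3a+c\,g(X,X)$ of $X$ is then constant, hence zero because $M$ is compact. In the unipotent case this says $a=0$. In the semi-simple case we also have $a+c=g(\nabla_XX,X)=0$, so $a=c=0$.
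\end{proof}

\begin{corollary}\label{group}
Suppose that a connected group $G'$ of isometries, of dimension $4$, acts transitively on $\tM$. Then $G'=\Isom_0(\tM)$, every Killing field of $\tM$ is complete, and $\Gamma\subset G'$.
\end{corollary}

\begin{proof}
Killing fields preserve $\Ric$, hence $X$. If one of them vanishes at a point, its derivative there lies in $\RR N$. So the Killing algebra has dimension at most $4$ and equals the Lie algebra of $G'$, whose linear isotropy contains $e^{\RR N}$. An element of $\Gamma$ preserves $X$, the orientation and the time orientation. After composition with an element of $G'$, it therefore fixes a point with trivial differential, and is the identity.
\end{proof}

{\bf Structure equations.} Put $\alpha=g(e_1,\cdot)$, $\xi=g(e_2,\cdot)$, $\beta=g(e_3,\cdot)$, so that $g=2\alpha\beta+\xi^2$. The connection forms $\rho,\sigma,\omega$ are defined by
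\begin{equation}\label{connection}
\nabla e_1=\rho\,e_1+\sigma e_2,\qquad\nabla e_2=\omega\,e_1-\sigma e_3,\qquad\nabla e_3=-\omega\,e_2-\rho\,e_3 .
\end{equation}
Equation \eqref{ric} determines two of them. We record the third in a $1$-form $\eta$ on $M$:
\begin{equation}\label{forms}
\begin{array}{lllll}
\text{semi-simple case:}&\theta=\xi,&\omega=b\beta,&\sigma=b\alpha,&\eta:=\rho-b\xi;\\[2pt]
\text{unipotent case:}&\theta=\alpha,&\rho=b\xi+c\alpha,&\sigma=-b\alpha,&\eta:=\omega+b\beta.
\end{array}
\end{equation}

\begin{proposition}\label{structure}
In the semi-simple case, with $k=-\mu-4b^2$,
\begin{equation}\tag{S}
d\alpha=\eta\w\alpha,\quad d\beta=-\eta\w\beta,\quad d\xi=2b\,\beta\w\alpha,\quad d\eta=k\,\beta\w\alpha .
\end{equation}
In the unipotent case, $bc=0$ and
\begin{equation}\tag{U}
\begin{aligned}
d\alpha&=2b\,\xi\w\alpha,&\quad d\beta&=\xi\w(\eta-2b\beta)+c\,\beta\w\alpha,\\
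d\xi&=(\eta-2b\beta)\w\alpha,&\quad d\eta&=(c\eta-\mu\xi)\w\alpha .
\end{aligned}
\end{equation}
For any function $f$ on $\tM$, the null frame $(e^{fN}e_i)$ satisfies the same equations, and its form $\eta$ is
\begin{equation}\label{gauge}
\eta+df+cf\theta .
\end{equation}
\end{proposition}

\begin{proof}
In dimension $3$, the curvature is given by the Schouten tensor $P=\Ric-\frac14\mathrm{scal}\cdot g$:
$$g(R(\cdot,\cdot)v,v')=P(v',\cdot)\w g(v,\cdot)+g(v',\cdot)\w P(v,\cdot).$$
Here $P=\frac K2g+\mu_s\xi^2+\mu_u\alpha^2$, where $K$ is a constant and $(\mu_s,\mu_u)$ is $(\mu,0)$ in the semi-simple case and $(0,\mu)$ in the unipotent case. Cartan's equations are thus
\begin{align*}
d\alpha&=\rho\w\alpha+\sigma\w\xi,& d\sigma-\rho\w\sigma&=(K+\mu_s)\,\xi\w\alpha,\\
d\xi&=\omega\w\alpha-\sigma\w\beta,& d\rho-\sigma\w\omega&=K\,\beta\w\alpha,\\
d\beta&=-\omega\w\xi-\rho\w\beta,& d\omega-\omega\w\rho&=(K+\mu_s)\,\beta\w\xi+\mu_u\,\alpha\w\xi .
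\end{align*}
Substitute \eqref{forms}. The left column gives the stated values of $d\alpha$, $d\xi$ and $d\beta$. Now consider the right column.

In the semi-simple case, its first and third equations both say $K+\mu=-b^2$. The second says $d\rho=(K-b^2)\,\beta\w\alpha$. Hence $d\eta=(K-3b^2)\,\beta\w\alpha=k\,\beta\w\alpha$.

In the unipotent case, the first equation says $K=-b^2$. The left side of the second is $-b^2\beta\w\alpha+2bc\,\xi\w\alpha$, so $bc=0$. The third says
$$d\omega=b(\omega-b\beta)\w\xi+(c\omega-\mu\xi)\w\alpha,$$
and adding $b\,d\beta$ gives $d\eta$.

The change of frame does not affect $X$, $N$ or \eqref{ric}, so the equations persist. In the semi-simple case it adds $df$ to $\rho$. In the unipotent case it replaces $\xi$, $\beta$, $\omega$ by
$$\xi+f\alpha,\qquad\beta-f\xi-\tfrac12f^2\alpha,\qquad\omega+df+f\rho-\tfrac12f^2\sigma .$$
Formula \eqref{gauge} follows.
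\end{proof}

\begin{remark}\label{converse}
The left column determines the connection forms, so the computation can be read backwards. A coframe satisfying (S), or (U) with $bc=0$, defines a metric satisfying \eqref{ric}, whose curvature is non-constant when $\mu\neq0$. This applies to \eqref{gheis}, with $(\alpha,\xi,\beta)=(dx,dz-x\,dy,dy)$, $\eta=0$ and $\mu=-1$. It also applies to \eqref{gsol}, with $(\alpha,\xi,\beta)=(du,e^udx,e^{-u}dy)$, $\eta=-\xi$ and $\mu=-2$.
\end{remark}

The four forms are globally defined on the compact manifold $M$, and this restricts the constants.

\begin{proposition}\label{three}
If $b=0$, then we are in the unipotent case and $\mu=-2c^2$.
\end{proposition}

\begin{proof}
When $b=0$, system (S) gives $d(\eta\w\xi)=-\mu\,\beta\w\alpha\w\xi$, and system (U) gives
\begin{equation}\label{stokes}
\begin{aligned}
d\big((\eta-2c\xi)\w\beta\big)&=-(c\eta+\mu\xi)\w\alpha\w\beta+c\,(\eta-2c\xi)\w\alpha\w\beta\\
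&=-(\mu+2c^2)\,\xi\w\alpha\w\beta .
\end{aligned}
\end{equation}
By Stokes' formula, no volume form of $M$ is exact.
\end{proof}

Three possibilities remain:
\begin{itemize}
\item[(a)] system (S) with $bk\neq0$, or system (U) with $b\neq0$ and $c=0$;
\item[(b)] system (U) with $b=0$ and $\mu=-2c^2\neq0$;
\item[(c)] system (S) with $b\neq0$ and $k=0$.
\end{itemize}

\section{$SL(2,\RR)$-invariant models}\label{sl2}

\begin{lemma}\label{geodesics}
Suppose that $c=0$, and that $\tM$ is a Lie group on which one of the frames $(e^{fN}e_i)$ is left-invariant and has $\eta=m\theta$, with $m$ constant. Then $g$ is geodesically complete.
\end{lemma}

\begin{proof}
Write $\alpha,\xi,\beta$ also for the values of these forms on the velocity of a geodesic. By \eqref{connection} and \eqref{forms},
$$
\begin{array}{llll}
\dot\xi=0,&\dot\alpha=(m+2b)\,\xi\alpha,&\dot\beta=-(m+2b)\,\xi\beta&\text{in the semi-simple case},\\[2pt]
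\dot\alpha=0,&\dot\xi=m\alpha^2,&\dot\beta=-m\,\alpha\xi&\text{in the unipotent case}.
\end{array}
$$
The solutions are bounded on bounded intervals. The Riemannian metric $\alpha^2+\xi^2+\beta^2$ is left-invariant, hence complete. So on a bounded interval the velocity stays in a compact subset of $T\tM$, and the geodesic extends.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in case (a)]
We have $d\eta=m\,d\theta$, with $m=k/(2b)$ for (S) and $m=-\mu/(2b)$ for (U). By \eqref{gauge}, a change of frame on $\tM$ achieves $\eta=m\theta$. Put $\beta'=\beta$ for (S), and $\beta'=\beta-\frac m{4b}\alpha$ for (U). Then
\begin{equation}\label{mc}
d\alpha=n\,\xi\w\alpha,\qquad d\beta'=-n\,\xi\w\beta',\qquad d\xi=n'\alpha\w\beta',
\end{equation}
where $(n,n')$ is $(m,-2b)$, respectively $(2b,2b)$. As $nn'\neq0$, these are the Maurer--Cartan equations of $sl(2,\RR)$. So $(\alpha,\xi,\beta')$ is the pull-back of a left-invariant coframe by a local diffeomorphism $D:\tM\to\SLt$.

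The Killing metric pulls back to $D^*q=4nn'\alpha\beta'+2n^2\xi^2$. This is a combination of $g$ and $\theta^2$ with constant coefficients, so every isometry of $g$ preserves it. In particular it descends to $M$, and it is geodesically complete by (C1). Hence $D$ is a covering, and so a diffeomorphism.

Now $g$ and $X$ are left-invariant. By \eqref{mc}, $\mathrm{ad}\,X$ is diagonalizable for (S) and nilpotent for (U). The flow of $X$ consists of right translations, and it is isometric because $\nabla X=bN$ is skew-symmetric. With the left translations it generates a group of dimension $4$. Corollary \ref{group} and Lemma \ref{geodesics} finish the proof.
\end{proof}

\begin{remark}\label{two}
Both types occur: take a left-invariant solution of \eqref{mc} for $b=m=1$ and apply Remark \ref{converse}, where $\mu=-6$ for (S) and $\mu=-2$ for (U). One-parameter subgroups of the same type are conjugate, so case (a) yields exactly two geometries.
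\end{remark}

\section{Classification: the case of unipotent isotropy}\label{unipotent}

The following two lemmas will be used again in the next section.

\begin{lemma}\label{triangular}
Let $h_1,h_2,h_3$ be functions and $Y_1,Y_2,Y_3$ complete vector fields on a connected $3$-manifold. Suppose that $Y_ih_i=1$, and $Y_ih_j=0$ for $j<i$. Then $h=(h_1,h_2,h_3)$ is a diffeomorphism onto $\RR^3$.
\end{lemma}

\begin{proof}
Clearly $h$ is a local diffeomorphism. The flow of $Y_1$ identifies the manifold with the product of $\RR$ and any level of $h_1$. So all these levels are non-empty and connected, and $Y_2,Y_3$ are tangent to them. Repeating the argument twice, we find that every fibre of $h$ is non-empty and connected, hence a point.
\end{proof}

\begin{lemma}\label{malcev}
Let $\Gamma$ be a discrete subgroup of $\RR\ltimes H$, with $H\simeq Heis$. Then $\Delta=\Gamma\cap H$ is a cocompact lattice of a connected subgroup $\overline\Delta\subset H$. For $\gamma\in\Gamma$, the map $\Ad\gamma$ preserves the Lie algebra of $\overline\Delta$ and has determinant $\pm1$ on it.
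\end{lemma}

\begin{proof}
By Malcev's theorem, a discrete subgroup $\Delta$ of a simply connected nilpotent Lie group is cocompact in the smallest closed connected subgroup $\overline\Delta$ containing it \cite[Chapter II]{Rag}. Conjugation by $\gamma$ preserves $\Delta$, hence also $\overline\Delta$ and the finite volume of $\overline\Delta/\Delta$.
\end{proof}

Note that the eigenvalues of $\Ad\gamma$ on the Lie algebra of $H$ depend only on the projection of $\gamma$ to $\RR$. Indeed, $H$ acts trivially on its centre and on its quotient by the centre.

\begin{proof}[Proof of Proposition \ref{key} in case (b)]
Replacing $(e_1,e_3)$ by $(ce_1,c^{-1}e_3)$, we may assume $c=1$ and $\mu=-2$.

\smallskip
{\it The model.} System (U) gives $d\alpha=0$ and $d(\eta+\xi)=2(\eta+\xi)\w\alpha$. On $\tM$, write $\alpha=du$. The form $e^{2u}(\eta+\xi)$ is closed, and a change of frame adds $d(e^{2u}f)$ to it. We may thus arrange that $\eta=-\xi$. Then $d\xi=du\w\xi$ and $d\beta=-du\w\beta$, so $\xi=e^udx$ and $\beta=e^{-u}dy$ for some functions $x,y$. Hence $g$ is given by \eqref{gsol}.

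\smallskip
{\it Completeness.} Let $(e_1,e_2,e_3)$ still denote the original frame, lifted from $M$. The fields $e_3$, $e^ue_2$, $e^{-u}e_1$ are complete, because $M$ is compact and $u$ is constant along $e_1$ and $e_2$. The change of frame did not alter $\xi(e_1)=0$, $\xi(e_2)=1$ or $\beta(e_1)=1$. So Lemma \ref{triangular} applies to these three fields, and $(u,x,y)$ identifies $\tM$ with the Lorentz-SOL space. By Corollary \ref{group}, $\Gamma$ is a subgroup of $G_{SOL}=\Isom_0(\tM)$. It is discrete because it acts properly discontinuously.

\smallskip
{\it Rigidity.} The group $H$ preserves the unbounded function $u$, so some $\gamma\in\Gamma$ has projection $t\neq0$ in $\RR$. The eigenvalues of $\Ad\gamma$ on the Lie algebra of $H$ are $e^{-t},e^t,e^{2t}$, and the first two belong to the normal subgroup $V$. Lemma \ref{malcev} therefore gives $\Gamma\cap H\subset V$.

Now $G_{SOL}/V$ is the group of increasing affine maps of the line, and $H/V$ is its group of translations. The image of $\Gamma$ contains no non-trivial translation, so it is abelian and fixes the unique fixed point of $\gamma$. The stabilizer of a point is conjugate to $SOL/V$. Thus $\Gamma$ is conjugate into $SOL$, where it is a cocompact lattice.

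\smallskip
{\it Geodesics.} In the new frame, \eqref{connection} gives $\nabla_{\partial_u}\partial_u=-\partial_u$. So $s\mapsto(-\log s,0,0)$, for $s>0$, is a geodesic which does not extend to $s=0$.
\end{proof}

\section{Classification: the case of semi-simple isotropy}\label{semisimple}

We are left with case (c). Multiplying the coframe by $2b$, and $g$ by $4b^2$, we may assume $2b=1$. The form $\eta$ is closed. Write $\eta=-df$ on $\tM$, and put
$$A=e^{-f}e_3,\qquad B=e^fe_1 .$$
By \eqref{gauge}, the null frame $(B,X,A)$ has $\eta=0$. By (S), its coframe is $\alpha=dx$, $\beta=dy$, $\xi=dz-x\,dy$, for some functions $x,y,z$. Thus $D=(x,y,z)$ is a local isometry to the metric \eqref{gheis}. It sends $A$, $B$, $X$ to
$$\partial_x,\qquad\partial_y+x\partial_z,\qquad\partial_z .$$
The field $X$ comes from $M$, so it is complete. The fields $A$ and $B$ need not come from $M$. However, $f\circ\gamma-f$ is constant for each $\gamma\in\Gamma$, so
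\begin{equation}\label{scaling}
\gamma_*A=\ell A,\qquad\gamma_*B=\ell^{-1}B
\end{equation}
for a constant $\ell=\ell(\gamma)>0$.

\begin{proposition}\label{complete}
The fields $A$ and $B$ are complete.
\end{proposition}

\begin{proof}
Denote the local flows by $A^t,B^t,X^t$. The substitution
$$(A,B)\to(B,-A),\qquad(x,y,z)\to(y,-x,z-xy)$$
preserves the coordinate expressions of the three fields and property \eqref{scaling}, which are all we shall use. So it suffices to prove that $B$ is forward complete.

Let $r(p)\in(0,\infty]$ be the forward lifetime of the $B$-orbit of $p$. By \eqref{scaling}, $r(\gamma p)=\ell^{-1}r(p)$. Equip $\tM$ with a Riemannian metric lifted from $M$. There is $\delta>0$ with the following property:
\begin{itemize}
\item[$(*)$] if $r(p)<\infty$ and $|s|\,r(p)\leq\delta$, then $A^sp$ is defined and lies within distance $1$ of $p$.
\end{itemize}
Indeed, this assertion is invariant under $(p,s)\mapsto(\gamma p,\ell s)$, so we need only check it on a compact set meeting every $\Gamma$-orbit. For some $\varepsilon>0$ and all $p$ in this set, we have $r(p)\geq\varepsilon$, and $A^sp$ is defined and within distance $1$ of $p$ for $|s|\leq\varepsilon$. Take $\delta=\varepsilon^2$.

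Suppose now that $r(p)<\infty$ for some $p$, and let $|s|\,r(p)\leq\delta$. Since $r(B^tp)=r(p)-t$, property $(*)$ shows that the curve
$$t\longmapsto X^{st}A^sB^tp,\qquad0\leq t<r(p),$$
is well defined and stays at bounded distance from $B^tp$. If $D(p)=(x,y,z)$, its image under $D$ is $(x+s,\,y+t,\,z+t(x+s))$. So it is the integral curve of $B$ starting at $A^sp$. As $t\to r(p)$, the point $B^tp$ leaves every compact set, and hence so does this curve. Therefore $r(A^sp)=r(p)$. By iteration, $r$ is constant on the whole $A$-orbit of $p$.

The flow of $X$ preserves $B$, hence $r$. It follows that a finite level $\{r+y=C\}$ is invariant under the local flows of $A$, $B$ and $X$. These fields form a frame, so both this level and its complement are open. The level through $p$ is thus all of $\tM$: we have $r=C-y$ everywhere.

The field $rB=(C-y)(\partial_y+x\partial_z)$ is then smooth and $\Gamma$-invariant. Its divergence for the Lorentz volume $dx\w dy\w dz$ is $-1$. This is impossible on the compact manifold $M$.
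\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in case (c)]
By Proposition \ref{complete} and Lemma \ref{triangular}, applied to $A,B,X$, the map $D$ identifies $\tM$ with the Lorentz-Heisenberg space. This space is geodesically complete by Lemma \ref{geodesics}, with $m=0$. By Corollary \ref{group}, $\Gamma$ is a discrete subgroup of $G_{Heis}=\Isom_0(\tM)$.

Suppose that some $\gamma\in\Gamma$ has projection $t\neq0$ in $\RR$. The eigenvalues of $\Ad\gamma$ on the Lie algebra of $H$ are $e^t,e^{-t},1$, the last belonging to the centre. The first two eigenlines generate the algebra. So, by Lemma \ref{malcev}, the group $\Delta=\Gamma\cap H$ is either cocompact in $H$ or central.

In the first case $\Delta$ acts cocompactly on $\tM$, so it has finite index in $\Gamma$. This is false, since no non-trivial power of $\gamma$ lies in $H$.

In the second case, consider the action of $G_{Heis}$ on the $(x,y)$-plane, by the maps $(e^\tau x+x_0,\,e^{-\tau}y+y_0)$. The centre acts trivially and $[\Gamma,\Gamma]\subset\Delta$, so $\Gamma$ acts through an abelian group. It therefore fixes the unique fixed point $(x_1,y_1)$ of $\gamma$. The unbounded function $(x-x_1)(y-y_1)$ then descends to $M$, which is absurd.

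Hence $\Gamma\subset H$, and $M=\Gamma\backslash Heis$. This completes the proof of Proposition \ref{key}, and with it that of Theorem \ref{main}.
\end{proof}

\end{document}
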